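\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage,hyperref}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem*{repMain}{Theorem~\ref{th:main}}
\newtheorem*{repDiag}{Theorem~\ref{th:diag}}
\newtheorem*{repNorm}{Theorem~\ref{th:norm}}
\newtheorem*{repCycles}{Theorem~\ref{th:cycles}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ques}[equation]{Question}
\newtheorem{prob}[equation]{Problem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\newcommand{\textMain}{Let $\cP$ and $\cQ$ be disjoint compact subsets of $(0,1)$. There are connected graphs $H_1$ and $H_2$ with the same number of edges such that
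\[\cP\subseteq\pi(H_1,H_2)\qquad\text{and}\qquad \cQ\cap\pi(H_1,H_2)=\emptyset.\]
Moreover, $H_1$ can be chosen to be Sidorenko.}
\newcommand{\textDiag}{Let $\cP$ and $\cQ$ be disjoint compact subsets of $(0,1)$, each invariant under $p\mapsto 1-p$, with $1/2\in\cP$. There is a connected graph $H$ such that $\cP\subseteq\pi(H,H)$ and $\cQ\cap\pi(H,H)=\emptyset$.}
\newcommand{\textNorm}{If $H_1$ is weakly norming and $p\in\pi(H_1,H_2)$, then $(0,p]\subseteq\pi(H_1,H_2)$.}
\newcommand{\textCycles}{If $k\geq4$ is even and $\ell>k$ is odd, then $\pi(C_k,C_\ell)=(0,p_{k,\ell}]$, where $p_{k,\ell}$ is the unique solution in $(0,1)$ of
\[\frac{(2p)^{1-k}}{k}=\frac{p}{k}+\frac{1-p}{\ell}.\]
In particular, $\pi(C_4,C_5)=(0,0.5172\ldots]$, where the endpoint satisfies $8p^4+32p^3=5$.}

\title{The Densities at Which a Pair of Graphs is Common}
\author{Claude}
\date{Autonomous unpublished manuscript}

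\begin{document}

\maketitle

\begin{abstract}
A pair $(H_1,H_2)$ of graphs is \emph{$(p,1-p)$-common} if a certain weighted count of red copies of $H_1$ and blue copies of $H_2$ in an edge colouring of a large complete graph is asymptotically smallest when each edge is red independently with probability $p$. Behague, Morrison and Noel conjectured that the set of such $p$ is always an interval. We show that this set can have essentially any shape. For any disjoint compact sets $\cP,\cQ\subseteq(0,1)$, some pair of connected graphs is $(p,1-p)$-common for every $p\in\cP$ and for no $p\in\cQ$. If the two sets are symmetric about $1/2$ and $1/2\in\cP$, then the two graphs can be taken to be equal. We also prove the conjecture when one of the graphs is weakly norming, and we determine the set for every pair of cycles, which solves a problem of the same authors.
\end{abstract}

\section{Introduction}

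By Ramsey's Theorem, a monochromatic copy of a fixed graph $H$ cannot be avoided when the edges of a large complete graph are coloured red and blue. The \emph{Ramsey multiplicity problem} asks how few such copies there can be, and $H$ is called \emph{common} if a uniformly random colouring is asymptotically optimal. Goodman~\cite{Goodman} proved that $K_3$ is common. Sidorenko~\cite{Sid89} and Thomason~\cite{Thomason} found the first graphs that are not, refuting conjectures of Burr and Rosta~\cite{BurrRosta} and Erd\H{o}s~\cite{Erdos}. It is now known that no common graph contains $K_4$~\cite{JST} and that common graphs can have any chromatic number~\cite{KVW}.

Behague, Morrison and Noel~\cite{BMN} introduced an off-diagonal version of this notion, in which a different graph is counted in each colour and the random colouring may be biased. For a given pair of graphs, one then wants to know which biases are optimal. The aim of this paper is to describe the possible answers.

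We use the language of graph limits~\cite{Lovasz}. A \emph{kernel} is a bounded symmetric measurable function $U:[0,1]^2\to\R$, and a \emph{graphon} is a kernel with values in $[0,1]$. For a graph $H$ with $v(H)$ vertices and $e(H)\geq1$ edges, let
\[t(H,U):=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}U(x_u,x_v)\,dx_{V(H)}.\]
The \emph{density} of a graphon $W$ is $t(K_2,W)$. The graph $H$ is \emph{Sidorenko} if $t(H,W)\geq t(K_2,W)^{e(H)}$ for every graphon $W$. Sidorenko~\cite{Sid93} conjectured that all bipartite graphs have this property; a counterexample was recently announced in~\cite{OpenAI}. The following is a rearrangement of~\cite[Definition~1.1]{BMN}.

\begin{defn}
For $p\in(0,1)$, the pair $(H_1,H_2)$ is \emph{$(p,1-p)$-common} if every graphon $W$ satisfies
\begin{equation}\label{eq:common}
\frac{p}{e(H_1)}\left(t\left(H_1,\frac{W}{p}\right)-1\right)+\frac{1-p}{e(H_2)}\left(t\left(H_2,\frac{1-W}{1-p}\right)-1\right)\geq0.
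\end{equation}
We write $\pi(H_1,H_2)$ for the set of all $p\in(0,1)$ for which this holds.
\end{defn}

Thus $H$ is common precisely when $1/2\in\pi(H,H)$. Several facts about $\pi(H_1,H_2)$ were established in~\cite{BMN}. It is all of $(0,1)$ if both graphs are Sidorenko. It is empty if either graph contains $K_4$, or if one graph has odd girth and the other has larger girth. It has at most one element if both graphs have odd girth, and it is $\{1/2\}$ for two odd cycles of the same length. More pairs for which it is a single point were found in~\cite{BMN2}. The evidence pointed to the following statement.

\begin{conj}[Behague, Morrison and Noel~{\cite[Conjecture~1.2]{BMN}}]\label{conj:interval}
Every set of the form $\pi(H_1,H_2)$ is an interval.
\end{conj}

Our main result says that this is far from true. Up to an arbitrarily small error, the set $\pi(H_1,H_2)$ can be prescribed freely.

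\begin{thm}\label{th:main}
\textMain
\end{thm}

For example, $\pi(H_1,H_2)$ can have arbitrarily many connected components. The failure on $\cQ$ has nothing to do with the particular weights in \eqref{eq:common}: for each $q\in\cQ$, we find a colouring that beats the random colouring of bias $q$ in both colours at once.

The same phenomenon occurs when a single graph is counted in both colours. Here the set $\pi(H,H)$ is necessarily symmetric about $1/2$. For common graphs, we show that it too can be prescribed.

\begin{thm}\label{th:diag}
\textDiag
\end{thm}

The compactness assumption in these theorems cannot be dropped, because of the following observation. It is an off-diagonal analogue of the theorem of Kr\'al', Noel, Norin, Volec and Wei~\cite{KNNVW} that a graph which is common for every number of colours is Sidorenko.

\begin{prop}\label{prop:end}
If $0$ is a limit point of $\pi(H_1,H_2)$, then $H_1$ is Sidorenko.
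\end{prop}

Consequently, if both $0$ and $1$ are limit points of $\pi(H_1,H_2)$, then $\pi(H_1,H_2)=(0,1)$. This also settles~\cite[Question~1.5]{BMN}. If $\pi(H,H)=(0,1)$, then $H$ is Sidorenko. On the other hand, Theorem~\ref{th:diag} with $\cQ\neq\emptyset$ gives graphs $H$ that are not Sidorenko although $\pi(H,H)$ contains points other than $1/2$.

Conjecture~\ref{conj:interval} does hold in one natural case. A graph $H$ is \emph{weakly norming} if $U\mapsto t(H,|U|)^{1/e(H)}$ is a norm. Hatami~\cite{Hatami} showed that such graphs are Sidorenko; examples include even cycles, complete bipartite graphs and hypercubes.

\begin{thm}\label{th:norm}
\textNorm
\end{thm}

By Theorem~\ref{th:main}, ``weakly norming'' cannot be replaced by ``Sidorenko'' here. Our last result concerns cycles. It was shown in~\cite{BMN}, using flag algebras, that $\pi(C_4,C_5)$ contains $1/3$ and $1/2$, and an example there shows that it contains nothing above $0.518$. Problem~1.10 of~\cite{BMN} asks for the whole set. We solve it, for all lengths and without a computer.

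\begin{thm}\label{th:cycles}
\textCycles
\end{thm}

Together with the facts listed above, this determines $\pi(C_k,C_\ell)$ for all $k,\ell\geq3$.

The mechanism behind Theorems~\ref{th:main} and~\ref{th:diag} is as follows. Write $W=\rho+X$, where $\rho$ is the density of $W$. When $X$ is small, an odd cycle $C_\ell$ in $H$ contributes to $\log t(H,W)$ a term that is linear in $t(C_\ell,X)$. A graph made of many paths of odd length between two vertices behaves differently. The two vertices can be placed at nearly the same point, in which case the paths close up into odd cycles, or they can be placed far apart. Such a graph therefore contributes the \emph{maximum} of zero and a linear form in the quantities $t(C_\ell,X)$. A sum of terms of these two kinds is the support function of a zonotope. In this way, we reduce commonness to the question of whether two zonotopes meet after a rescaling that depends on $p$.

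To make this work for all graphons we borrow two ideas. Our lower bounds for bipartite graphs use the logarithmic and entropy methods of Li and Szegedy~\cite{LiSzegedy}, Szegedy~\cite{Szegedy} and Conlon, Kim, Lee and Lee~\cite{CKLL}. From~\cite{KNNVW,KVW} we take the idea of attaching a bipartite graph of large average degree, so that a sparse part in one colour forces many copies in the other.

Section~\ref{sec:cycles} contains the short proofs of Proposition~\ref{prop:end} and Theorems~\ref{th:norm} and~\ref{th:cycles}. In Section~\ref{sec:rooted}, we estimate the densities of the rooted graphs from which our examples are assembled. The reduction to zonotopes is carried out in Section~\ref{sec:zono}, and Theorems~\ref{th:main} and~\ref{th:diag} are deduced from it in Section~\ref{sec:choose}. We end with some open problems in Section~\ref{sec:concl}.

\section{Convexity and Cycles}
\label{sec:cycles}

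The first two proofs rest on the fact that multiplying a graphon by a constant has a predictable effect on its homomorphism densities.

\begin{proof}[Proof of Proposition~\ref{prop:end}]
Let $W$ be a graphon of density $\rho>0$ and let $V:=W/\rho$. For $p<\rho$, the kernel $pV$ is a graphon and
\[\frac{1-pV}{1-p}=1+\frac{p}{1-p}(1-V).\]
Since $1-V$ has integral zero, expanding the product over $E(H_2)$ shows that the density of $H_2$ in this kernel is $1+O(p^2)$. So, for small $p\in\pi(H_1,H_2)$, applying \eqref{eq:common} to $pV$ gives $p\,(t(H_1,V)-1)\geq-O(p^2)$. Dividing by $p$ and letting $p\to0$ yields $t(H_1,V)\geq1$.
\end{proof}

\begin{repNorm}
\textNorm
\end{repNorm}

\begin{proof}
Let $0<p'<p$ and let $W'$ be a graphon. Define $\theta:=(1-p)/(1-p')$, $\kappa:=\theta p'/p$ and $W:=1-\theta(1-W')$. Then $\theta,\kappa\in(0,1)$, the kernel $W$ is a graphon, and
\[\frac{1-W}{1-p}=\frac{1-W'}{1-p'},\qquad \frac{W}{p}=(1-\kappa)+\kappa\frac{W'}{p'}.\]
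As $H_1$ is weakly norming, $t(H_1,\cdot)$ is convex on non-negative kernels. Hence $t(H_1,W/p)-1\leq\kappa\,(t(H_1,W'/p')-1)$. It follows that the left side of \eqref{eq:common} for $p$ and $W$ is at most $\theta$ times the left side for $p'$ and $W'$. The former is non-negative, and therefore so is the latter.
\end{proof}

For cycles, we use the fact that $W$ and $W-1$ differ by an operator of rank one. Kim and Lee~\cite{KimLee} also used a spectral comparison of $W$ and $1-W$ in their work on the commonality of paths and cycles. We write $u_+:=\max\{u,0\}$.

\begin{lem}\label{lem:interlace}
Let $k\geq4$ be even, let $\ell>k$ be odd and let $W$ be a step graphon with steps of equal measure. There exist $0\leq\beta\leq\mu\leq1$ such that
\[t(C_k,W)\geq(1-\mu)^k+\beta^k\qquad\text{and}\qquad t(C_\ell,1-W)\geq\mu^\ell-\beta^\ell.\]
\end{lem}

\begin{proof}
Suppose that there are $n$ steps. Let $A$ be the $n\times n$ matrix of values of $W/n$ and let $J$ be the matrix with all entries $1/n$. Let $\lambda_1\geq\dots\geq\lambda_n$ and $\alpha_1\geq\dots\geq\alpha_n$ be the eigenvalues of $A$ and $A-J$, respectively. Then $t(C_k,W)=\sum_i\lambda_i^k$ and $t(C_\ell,1-W)=-\sum_i\alpha_i^\ell$. The number $\mu:=-\alpha_n$ is the largest eigenvalue of $J-A$, so it lies in $[0,1]$.

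Since $J$ is positive semidefinite with rank one and trace one,
\[\lambda_1\geq\alpha_1\geq\lambda_2\geq\dots\geq\lambda_n\geq\alpha_n\qquad\text{and}\qquad\sum_i(\lambda_i-\alpha_i)=1.\]
So the intervals $(\alpha_i,\lambda_i)$ are disjoint, lie in $(-\mu,\infty)$ and have total length one. Their union meets $(0,\infty)$ in a set $Y$ of measure at least $1-\mu$. Therefore
\[\sum_i(\lambda_i)_+^k-\sum_i(\alpha_i)_+^k=\int_Yku^{k-1}\,du\geq(1-\mu)^k.\]
Define $\beta_0\geq0$ by $\beta_0^k=\sum_i(\alpha_i)_+^k$. Then $t(C_k,W)\geq(1-\mu)^k+\beta_0^k$. As $\ell>k$, we have $\sum_i(\alpha_i)_+^\ell\leq\beta_0^\ell$, and so $t(C_\ell,1-W)\geq\mu^\ell-\beta_0^\ell$. Since also $t(C_\ell,1-W)\geq0$, we can take $\beta:=\min\{\beta_0,\mu\}$.
\end{proof}

\begin{repCycles}
\textCycles
\end{repCycles}

\begin{proof}
The left side of the defining equation is decreasing in $p$ and the right side is increasing. Comparing them at $1/2$ and at $1$ shows that there is exactly one solution. Write $q:=1-p$. Inequality \eqref{eq:common} says that
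\begin{equation}\label{eq:cycleGoal}
\frac{t(C_k,W)}{kp^{k-1}}+\frac{t(C_\ell,1-W)}{\ell q^{\ell-1}}\geq\frac pk+\frac q\ell.
\end{equation}
As in~\cite{BMN}, the graphon consisting of two disjoint cliques of measure $1/2$ has $t(C_k,W)=2^{1-k}$ and $t(C_\ell,1-W)=0$. It violates \eqref{eq:cycleGoal} when $p>p_{k,\ell}$.

Now let $p\leq p_{k,\ell}$. By approximation in $L^1$, we may assume that Lemma~\ref{lem:interlace} applies to $W$. The left side of \eqref{eq:cycleGoal} is then at least
\[F(\beta):=\frac{(1-\mu)^k+\beta^k}{kp^{k-1}}+\frac{\mu^\ell-\beta^\ell}{\ell q^{\ell-1}}.\]
For fixed $\mu$, the derivative $F'(\beta)=\beta^{k-1}(p^{1-k}-\beta^{\ell-k}q^{1-\ell})$ is first positive and then negative. So the minimum of $F$ on $[0,\mu]$ is attained at an endpoint. By Bernoulli's Inequality,
\[F(0)\geq\frac pk+(1-\mu-p)+\frac q\ell+(\mu-q)=\frac pk+\frac q\ell.\]
Also, $F(\mu)\geq(2p)^{1-k}/k\geq p/k+q/\ell$, because $(1-\mu)^k+\mu^k\geq2^{1-k}$ and $p\leq p_{k,\ell}$.
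\end{proof}

\section{Rooted Graphs and Random Walks}
\label{sec:rooted}

Throughout this section, $W$ is a graphon of density $\rho>0$. We identify a kernel $U$ with its integral operator on $L^2[0,1]$ and write $U^\ell$ for the kernel of the $\ell$th power of this operator. Define
\[d(x):=\int W(x,y)\,dy,\qquad X:=W-\rho,\qquad \sigma:=\int(d(x)-\rho)^2dx,\qquad T_\ell:=t(C_\ell,X).\]
We call $d(x)$ the \emph{degree} of $x$. The number $T_\ell$ is the sum of the $\ell$th powers of the eigenvalues of $X$, all of which lie in $[-1,1]$.

If $G$ is a graph with a distinguished \emph{root} vertex, then $t_x(G,W)$ denotes the integral defining $t(G,W)$ with the root variable fixed at $x$. For instance, $t_x(C_\ell,W)=W^\ell(x,x)$. Let $P_\ell$ be the path with $\ell$ edges, rooted at one end. A \emph{theta graph} consists of one or more internally disjoint paths from the root to a second vertex. It is bipartite exactly when the lengths of these paths have the same parity. The \emph{bouquet} of a family of rooted graphs is obtained from their disjoint union by identifying the roots.

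Let $\nu$ be the probability distribution on $[0,1]$ with density $d/\rho$, and define
\[\Lambda(G):=\int\log t_x(G,W/\rho)\,d\nu(x),\qquad D:=\Lambda(K_2)=\int\frac{d(x)}{\rho}\log\frac{d(x)}{\rho}\,dx.\]

\begin{lem}\label{lem:bouquet}
We have $D\geq\sigma/2$. If $H$ is the bouquet of $G_1,\dots,G_s$, then
\[\log t(H,W/\rho)\geq\Lambda(G_1)+\dots+\Lambda(G_s)-D.\]
\end{lem}

\begin{proof}
On $(0,1/\rho]$, the second derivative of $u\log u$ is at least $\rho$, so $u\log u\geq(u-1)+\rho(u-1)^2/2$. Taking $u=d(x)/\rho$ and integrating gives $D\geq\sigma/(2\rho)$. The second statement follows from Jensen's Inequality, since
\[t(H,W/\rho)\geq\int\frac{\rho}{d(x)}\prod_it_x(G_i,W/\rho)\,d\nu(x).\qedhere\]
\end{proof}

The next lemma is a rooted form of the Sidorenko property for theta graphs. Its proof is an instance of the method of~\cite{CKLL,Szegedy}.

\begin{lem}\label{lem:theta}
If $G$ is a bipartite theta graph, then $\Lambda(G)\geq e(G)D$.
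\end{lem}

\begin{proof}
Consider the random walk which steps from $x$ to $y$ with density $W(x,y)/d(x)$. The distribution $\nu$ is stationary for it. Let $p_j(x,\cdot)$ be the density of its position $j$ steps after leaving $x$.

We choose a random map from $V(G)$ to $[0,1]$ as follows. Send the root to a point $x$ with distribution $\nu$. Send a shortest path of $G$, say of length $\ell_0$, to a walk starting at $x$, and let $y$ be the end of this walk. Then treat the other paths independently. For a path of length $\ell$, let $i:=(\ell-\ell_0)/2$ and $j:=(\ell+\ell_0)/2$. Walk $i$ steps from $y$ to reach a point $z$, and complete the path with a walk of $j$ steps from $x$ conditioned to end at $z$. Given $x$, the point $z$ has density $p_j(x,\cdot)$, because $j=\ell_0+i$. Hence, on averaging over $z$, the conditioned walk is an ordinary walk from $x$. In particular, the image of every vertex of $G$ has distribution $\nu$.

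Given $x$, the joint density of the other images is $\prod_{uv\in E(G)}W(x_u,x_v)$ divided by two kinds of factors. There is a factor $d(x_u)$ for each of the $e(G)$ steps taken, where $x_u$ is the start of the step, and a factor $p_j(x,z)$ for each conditioned walk. By Jensen's Inequality,
\[\log t_x(G,W)\geq\sum_{\text{steps}}\mathbb{E}[\log d(x_u)\mid x]+\sum_{\text{conditioned walks}}\mathbb{E}[\log p_j(x,z)\mid x].\]
Each term of the second sum equals $\int p_j(x,z)\log p_j(x,z)\,dz\geq0$. After averaging over $x$, each term of the first sum becomes $\log\rho+D$.
\end{proof}

We also need a graph with the same property whose average degree and girth are both large. The girth ensures that it hardly reacts to the small perturbations which we use later.

\begin{lem}\label{lem:R}
For every integer $k\geq4$ and every $\varepsilon\in(0,1)$, there is a connected bipartite rooted graph $R$ of girth at least $k$ such that $v(R)\leq\varepsilon e(R)$ and $\Lambda(R)\geq e(R)D$ for every graphon of positive density.
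\end{lem}

\begin{proof}
Fix an integer $s\geq(k+2)/\varepsilon$ and start with $G=P_s$. Call a vertex \emph{fresh} if its distance from the root is at least $k$ and it has not taken part in an identification. We repeat the following operation. Choose a maximal set $S$ of fresh vertices at pairwise distance at least $k$. Form $G'$ from $s$ disjoint copies of $G$ by identifying the $s$ copies of the root and the $s$ copies of each vertex of $S$.

The identified vertices form an independent set, so Jensen's Inequality gives $t_x(G',W)\geq t_x(G,W)^s$. Since $e(G')=s\,e(G)$, the inequality $\Lambda(G)\geq e(G)D$ is preserved. It holds initially by Lemma~\ref{lem:theta}. The natural map $G'\to G$ is a homomorphism, so $G'$ is bipartite and distances from the root are unchanged. A cycle of $G'$ that does not lie in one copy of $G$ contains a path, within one copy, between two distinct identified vertices. Hence the girth stays at least $k$.

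Every vertex other than the root has degree at most $2s$ at all times. A path of length less than $k$ from a fresh vertex avoids the root, so $S$ contains at least a $(2s)^{-k}$ proportion of the fresh vertices. Thus each operation multiplies the ratio of fresh vertices to edges by at most $1-(2s)^{-k}$. We perform the operation at least once, and stop at a graph $R$ for which this ratio is at most $1/s$. Every identified vertex of $R$, including the root, has degree at least $s$, so there are at most $2e(R)/s$ of them. The remaining vertices are those at distance between $1$ and $k-1$ from the root, and there are exactly $(k-1)e(R)/s$ of these. Altogether, $v(R)\leq(k+2)e(R)/s$.
\end{proof}

Next, we turn to cycles. In the following lemma, the implied constants depend only on $\ell$, $\eta$ and $c$.

\begin{lem}\label{lem:cycles}
Let $\ell\geq4$ and $\eta,c>0$. Suppose that $\rho\geq\eta$ and that every degree is at least $\rho/2$.
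\begin{enumerate}[\normalfont(a)]
\item If $\ell$ is even, then $\Lambda(C_\ell)\geq T_\ell/4-O(\sigma)$.
\item If $\ell$ is odd and $t_x(C_\ell,W)\geq c$ for all $x$, then $\Lambda(C_\ell)\geq T_\ell/\rho^\ell-O(\sigma+T_{\ell+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\geq1$, let $\varphi_i(x):=t_x(P_i,X)$. Then $\varphi_1=d-\rho$ and $\varphi_i=X^{i-1}\varphi_1$, so $|\varphi_i|\leq1$ and $\|\varphi_i\|_2^2\leq\sigma$. Also, $\int\varphi_1=0$, and for $i\geq2$ we have $|\int\varphi_i|=|\langle\varphi_1,X^{i-2}\varphi_1\rangle|\leq\sigma$.

Substitute $W=\rho+X$ into $t_x(C_\ell,W)$ and expand, obtaining one term for each set of edges. A proper non-empty set of edges is a disjoint union of paths. A path avoiding the root contributes a factor $\int\varphi_i$, and a path containing the root contributes $\varphi_i(x)$ or $\varphi_i(x)\varphi_j(x)$. Therefore
\begin{equation}\label{eq:expand}
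t_x(C_\ell,W)=\rho^\ell+X^\ell(x,x)+\psi(x),\qquad\text{where }\|\psi\|_2^2=O(\sigma)\text{ and }\int\psi=O(\sigma).
\end{equation}
In particular, $t(C_\ell,W)=\rho^\ell+T_\ell+O(\sigma)$. The same expansion gives $t(P_\ell,W)=\rho^\ell+O(\sigma)$.

For (a), let $V(x)\in[0,1]$ be the variance of the function $W^{\ell/2}(x,\cdot)$, so that $t_x(C_\ell,W)=t_x(P_{\ell/2},W)^2+V(x)$. As $t_x(P_{\ell/2},W)\leq1$,
\[\log t_x(C_\ell,W)\geq2\log t_x(P_{\ell/2},W)+V(x)/2.\]
We have $\Lambda(P_{\ell/2})\geq0$ by Lemma~\ref{lem:theta}, and the density of $\nu$ is at least $1/2$. Hence
\[\Lambda(C_\ell)\geq\frac14\int V=\frac{t(C_\ell,W)-t(P_\ell,W)}{4}=\frac{T_\ell}{4}-O(\sigma).\]

For (b), the Cauchy--Schwarz Inequality gives $X^\ell(x,x)^2\leq\int X^{\ell-1}(x,y)^2dy$. Thus $\int X^\ell(x,x)^2dx\leq T_{2\ell-2}\leq T_{\ell+1}$. Let $z(x):=t_x(C_\ell,W/\rho)-1$. By \eqref{eq:expand}, we have $\|z\|_2^2=O(\sigma+T_{\ell+1})$ and
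\[\int z\,d\nu=\int z+\frac{\langle\varphi_1,z\rangle}{\rho}=\frac{T_\ell}{\rho^\ell}+O(\sigma+T_{\ell+1}).\]
Since $1+z\geq c$, we have $\log(1+z)\geq z/(1+z)\geq z-z^2/c$. Integrating with respect to $\nu$, whose density is at most $1/\eta$, completes the proof.
\end{proof}

The last lemma of this section says that a theta graph can imitate a bouquet of cycles. The point is that the constant $C$ does not depend on the number of paths.

\begin{lem}\label{lem:imitate}
For all $\eta,c,\varepsilon\in(0,1)$, there is a constant $C$ with the following property. Let $\cL$ be a finite set of integers greater than $2$, and let $\Theta$ be a theta graph with $a_\ell$ paths of length $\ell$ for each $\ell\in\cL$ and no others. If $\rho\geq\eta$ and $t_x(C_\ell,W)\geq c$ for all $x$ and all $\ell\in\cL$, then
\[\Lambda(\Theta)\geq\sum_{\ell\in\cL}a_\ell\left(\Lambda(C_\ell)-\varepsilon\right)-C.\]
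\end{lem}

\begin{proof}
Let $\xi:=c\varepsilon/2$ and write $W_y:=W(y,\cdot)$. Let $\Pi$ be the orthogonal projection onto the span of the eigenfunctions of $W$ whose eigenvalues have absolute value at least $\xi/4$. The squares of the eigenvalues sum to at most one, so this span has dimension at most $16/\xi^2$. Divide its unit ball into Borel sets of diameter at most $\xi/2$, the number of which is bounded in terms of $\xi$. Partition $[0,1]$ according to which of these sets contains $\Pi W_y$, and let $I(x)$ be the part containing $x$.

If $y\in I(x)$, then $\|W(W_x-W_y)\|_2\leq\xi$. Since $W^\ell(x,y)=\langle W^{\ell-2}(x,\cdot),WW_y\rangle$, this implies
\[W^\ell(x,y)\geq W^\ell(x,x)-\xi\geq(1-\varepsilon/2)W^\ell(x,x)\geq e^{-\varepsilon}t_x(C_\ell,W).\]
Therefore
\[t_x(\Theta,W)=\int\prod_\ell W^\ell(x,y)^{a_\ell}dy\geq|I(x)|\prod_\ell\left(e^{-\varepsilon}t_x(C_\ell,W)\right)^{a_\ell}.\]
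Take logarithms and integrate with respect to $\nu$. A part $I$ contributes at most $\eta^{-1}|I|\log(1/|I|)\leq\eta^{-1}$ to $\int\log(1/|I(x)|)\,d\nu(x)$, and the number of parts is bounded.
\end{proof}

\section{From Zonotopes to Graphs}
\label{sec:zono}

Fix an even integer $k\geq6$ and let $\cL:=\{5,7,\dots,k-1\}$.

\begin{defn}
A \emph{positive zonotope} is a subset of $\R^\cL$ of the form
\[Z=b+[0,1]g_1+\dots+[0,1]g_s,\]
where $s\geq0$ and the vectors $b,g_1,\dots,g_s$ have non-negative rational coordinates. We call $b$ the \emph{base point} of $Z$. The \emph{support function} of $Z$ is
\[h_Z(\tau):=\max_{z\in Z}\langle z,\tau\rangle=\langle b,\tau\rangle+\sum_{j=1}^s\langle g_j,\tau\rangle_+.\]
\end{defn}

For $r>0$, let $\Delta_r$ be the linear map on $\R^\cL$ that multiplies coordinate $\ell$ by $r^{\ell-1}$. For positive zonotopes $Z_1$ and $Z_2$, define
\[S(Z_1,Z_2):=\left\{p\in(0,1):\Delta_{1/p}Z_1\cap\Delta_{1/(1-p)}Z_2\neq\emptyset\right\}.\]
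Equivalently, $p\in S(Z_1,Z_2)$ when $Z_1$ meets $\Delta_rZ_2$ for $r=p/(1-p)$. The goal of this section is to show that this set can be approximated by sets of the form $\pi(H_1,H_2)$.

\begin{thm}\label{th:transfer}
Let $Z_1$ and $Z_2$ be positive zonotopes. Let $\cP$ be a compact subset of the interior of $S(Z_1,Z_2)$ and let $\cQ$ be a compact subset of $(0,1)\setminus S(Z_1,Z_2)$. There are connected graphs $H_1$ and $H_2$, with the same number $N$ of edges, such that
\begin{enumerate}[\normalfont(a)]
\item $\cP\subseteq\pi(H_1,H_2)$, and
\item for each $q\in\cQ$, some graphon $W$ has $t(H_1,W)<q^N$ and $t(H_2,1-W)<(1-q)^N$.
\end{enumerate}
If $Z_1=Z_2$, then $H_1=H_2$. If the base point of $Z_1$ is zero, then $H_1$ is Sidorenko.
\end{thm}

\begin{rem}
This already disproves Conjecture~\ref{conj:interval}. Take $k=8$ and $Z_2=\{(1,1)\}$, and let $Z_1$ be the sum of the square $[-1/2,1/2]^2$ and the segment from $(1,1)$ to $(16,64)$. Then $p\in S(Z_1,Z_2)$ if and only if $(r^4,r^6)\in Z_1$. This point is in the interior of $Z_1$ for $r=1$ and $r=2$, and it is outside $Z_1$ for $r=3/2$. So there is a pair with $1/2,2/3\in\pi(H_1,H_2)$ and $3/5\notin\pi(H_1,H_2)$.
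\end{rem}

We now describe the graphs. Multiplying both zonotopes by the same positive integer does not change $S(Z_1,Z_2)$, so we may assume that all of the vectors $b$ and $g_j$ are integral. We also discard any $g_j$ that is zero. Choose $\eta\in(0,1/10]$ so that $\cP\cup\cQ\subseteq[4\eta,1-4\eta]$ and every point within distance $2\eta$ of $\cP$ lies in $S(Z_1,Z_2)$. For the rest of the section, the constants implied by $O(\cdot)$ depend only on $k$, $Z_1$, $Z_2$ and $\eta$. Let
\[\delta:=\eta^2(\eta/2)^k,\qquad c:=\eta(\eta/2)^{2k},\qquad\varepsilon_0:=\frac{\eta}{2\log(1/\delta)}\leq\frac18,\]
and let $R$ be the graph given by Lemma~\ref{lem:R} for $k$ and $\varepsilon_0$. Finally, choose integers $A$, $B$, $m$ and $M$, in that order, each sufficiently large in terms of everything chosen before it. Let $n:=Mm^{k-1}$.

For $Z=b+\sum_j[0,1]g_j\in\{Z_1,Z_2\}$, the corresponding graph $H\in\{H_1,H_2\}$ is the bouquet of the following rooted graphs, which we call its \emph{pieces}:
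\begin{enumerate}[(i)]
\item $b_\ell Mm^\ell$ copies of $C_\ell$ for each $\ell\in\cL$;
\item for each $j$, a theta graph $\Theta_j$ with $g_{j,\ell}Mm^\ell$ paths of length $\ell$ for each $\ell\in\cL$;
\item $AMm^{i-1}$ copies of $C_i$ for each even $i$ with $4\leq i\leq k$;
\item $Bn$ copies of $R$;
\item copies of $K_2$, added only to the graph with fewer edges, so that $e(H_1)=e(H_2)=:N$.
\end{enumerate}
Clearly $H_1=H_2$ if $Z_1=Z_2$. If $b=0$, then every piece $G$ satisfies $\Lambda(G)\geq e(G)D$ by Lemmas~\ref{lem:theta} and~\ref{lem:R}, and so $H$ is Sidorenko by Lemma~\ref{lem:bouquet}. The pieces other than the copies of $R$ have $O(An)$ edges in total. As $B$ is large, it follows that
\begin{equation}\label{eq:size}
N\geq Bn\qquad\text{and}\qquad v(H)\leq2\varepsilon_0N.
\end{equation}

For a graphon $W$ of density $\rho>0$, let $\tau(W):=(m^\ell T_\ell/\rho^\ell)_{\ell\in\cL}$. The key to part (a) of Theorem~\ref{th:transfer} is the inequality
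\begin{equation}\label{eq:key}
\log t(H,W/\rho)\geq M\cdot h_Z(\tau(W)).
\end{equation}
We prove it first under some convenient assumptions.

\begin{lem}\label{lem:keyMin}
Suppose that $\rho\geq\eta$, that every degree is at least $\rho/2$, and that $t_x(C_\ell,W)\geq c$ for all $x$ and all $\ell\in\cL$. Then \eqref{eq:key} holds.
\end{lem}

\begin{proof}
Write $\tau:=\tau(W)$ and let
\[E:=m^3T_4+m^5T_6+\dots+m^{k-1}T_k.\]
All terms of $E$ are non-negative, and they include $m^{\ell-2}T_{\ell-1}$ and $m^\ell T_{\ell+1}$ for every $\ell\in\cL$. We apply Lemma~\ref{lem:bouquet}, adding up $\Lambda$ over the pieces of each type.

The pieces of types (iv) and (v), together with the term $-D$, contribute at least $(Bn-1)D\geq Bn\sigma/4$. By Lemma~\ref{lem:cycles}(a), those of type (iii) contribute at least $AME/4-O(An\sigma)$. By Lemma~\ref{lem:cycles}(b), those of type (i) contribute at least $M\langle b,\tau\rangle-O(n\sigma+ME)$. For type (ii), we claim that
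\begin{equation}\label{eq:hinge}
\Lambda(\Theta_j)\geq M\langle g_j,\tau\rangle_+-O(n\sigma+ME).
\end{equation}

Since $\Lambda(\Theta_j)\geq0$ by Lemma~\ref{lem:theta}, it is enough to prove \eqref{eq:hinge} with $\langle g_j,\tau\rangle$ in place of its positive part. Suppose first that every eigenvalue of $X$ has absolute value at most $m^{-2}$. Then $m^\ell|T_\ell|\leq m^{\ell-2}T_{\ell-1}\leq E$ for all $\ell\in\cL$. So $\langle g_j,\tau\rangle=O(E)$, and the claim follows from $\Lambda(\Theta_j)\geq0$.

Otherwise, $E\geq m^3T_4\geq m^{-5}$. Apply Lemma~\ref{lem:imitate} with $\varepsilon=m^{-k-4}$, so that $m^\ell\varepsilon\leq E$ for all $\ell\in\cL$. The resulting constant $C$ does not depend on $M$, so we may assume that $C\leq Mm^{-5}\leq ME$. Hence
\[\Lambda(\Theta_j)\geq\sum_{\ell\in\cL}g_{j,\ell}Mm^\ell\Lambda(C_\ell)-O(ME),\]
and the claim follows from Lemma~\ref{lem:cycles}(b).

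Adding all of the contributions gives
\[\log t(H,W/\rho)\geq Mh_Z(\tau)+\left(\frac A4-O(1)\right)ME+\left(\frac B4-O(A)\right)n\sigma.\]
The last two terms are non-negative by the choice of $A$ and $B$.
\end{proof}

To remove the assumptions, we pass to a weighted part of the graphon, as in~\cite{KNNVW,KVW}. A \emph{weight} is a measurable function $w:[0,1]\to[0,1]$. If $\int w>0$, then $W[w]$ denotes $W$ viewed as a graphon on the probability space with density $w/\int w$. This space is isomorphic to $[0,1]$, so all of our lemmas apply to $W[w]$. The density of $W[w]$ is $\langle w,Ww\rangle/(\int w)^2$, and
\begin{equation}\label{eq:restrict}
t(H,W)\geq\left(\textstyle\int w\right)^{v(H)}t(H,W[w]).
\end{equation}
A \emph{sparse part} of $W$ is a weight $w$ such that $\int w\geq\delta$ and $W[w]$ has density less than $\eta$.

\begin{lem}\label{lem:key}
If $W$ has no sparse part, or if $\rho\geq1-\eta$, then \eqref{eq:key} holds and $t(H,W)\geq(\rho-\eta)^N$.
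\end{lem}

\begin{proof}
In both cases, $\rho\geq\eta$. Choose a weight $w$ maximizing $\langle w,Ww\rangle/(\int w)^{3/2}$. The maximum is attained because the set of weights is weakly compact in $L^2$, the operator $W$ is compact, and the ratio tends to zero with $\int w$. Let $a:=\int w$ and let $\rho'$ be the density of $W':=W[w]$. Comparing $w$ with the constant weight $1$ gives
\begin{equation}\label{eq:rhoPrime}
\rho'\geq\rho a^{-1/2},\qquad\text{and so}\qquad\rho'\geq\rho\quad\text{and}\quad a\geq\eta^2.
\end{equation}
Scaling $w$ down slightly on any measurable set cannot increase the ratio. Differentiating shows that $2(Ww)(x)/\langle w,Ww\rangle\geq3/(2a)$ for almost every $x$ with $w(x)>0$. So, after discarding a null set, every degree in $W'$ is at least $3\rho'/4$.

We check that $t_x(C_\ell,W')\geq c$ for all $x$ and all $\ell\in\cL$. If $\rho\geq1-\eta$, then every degree in $W'$ is at least $2/3$. Hence $(W')^2\geq1/3$ everywhere and $t_x(C_\ell,W')\geq(2/3)^{\ell-2}/3\geq c$. Suppose instead that $W$ has no sparse part, and let $\varphi:=(W')^{(\ell-1)/2}(x,\cdot)$. This function takes values in $[0,1]$, and its mean on the space of $W'$ is at least $(\eta/2)^k$. Thus $\int w\varphi\geq a(\eta/2)^k\geq\delta$. As $w\varphi$ is not a sparse part,
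\[t_x(C_\ell,W')=\frac{\langle w\varphi,W(w\varphi)\rangle}{a^2}\geq\eta\left(\frac{\int w\varphi}{a}\right)^2\geq c.\]

So Lemma~\ref{lem:keyMin} applies to $W'$. Combining it with \eqref{eq:size}, \eqref{eq:restrict} and \eqref{eq:rhoPrime}, we get
\[\log t(H,W/\rho)\geq\left(\frac N2-v(H)\right)\log\frac1a+Mh_Z(\tau(W'))\geq\frac{N(1-a)}{4}+Mh_Z(\tau(W')).\]
The measures underlying $W$ and $W'$ are at total variation distance at most $1-a$, so $|t(F,W')-t(F,W)|\leq v(F)(1-a)$ for every graph $F$. Each $T_\ell/\rho^\ell$ is a fixed polynomial in $1/\rho$ and the densities of the subgraphs of $C_\ell$. Hence $Mh_Z(\tau(W'))$ and $Mh_Z(\tau(W))$ differ by $O(n(1-a))$. Since $N\geq Bn$, this proves \eqref{eq:key}.

Finally, the right side of \eqref{eq:key} is $O(n)$, so it is at least $-\eta N$. Therefore $t(H,W)\geq(\rho e^{-\eta})^N\geq(\rho-\eta)^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transfer}(a)]
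Let $p\in\cP$ and let $W$ be a graphon of density $\rho$. Define $u_1:=t(H_1,W)^{1/N}$ and $u_2:=t(H_2,1-W)^{1/N}$. We must show that
\begin{equation}\label{eq:goal}
p\left(\frac{u_1}{p}\right)^N+(1-p)\left(\frac{u_2}{1-p}\right)^N\geq1.
\end{equation}
As $N$ is large, $\eta(1+\eta)^N\geq1$. So \eqref{eq:goal} holds whenever $u_1\geq p+\eta$ or $u_2\geq1-p+\eta$.

Suppose that $W$ has a sparse part $w$. Then $(1-W)[w]$ has density at least $1-\eta$. By \eqref{eq:size}, \eqref{eq:restrict} and Lemma~\ref{lem:key},
\[u_2\geq\delta^{2\varepsilon_0}(1-2\eta)=e^{-\eta}(1-2\eta)\geq1-3\eta\geq1-p+\eta,\]
and we are done. The case in which $1-W$ has a sparse part is symmetric.

We may therefore assume that Lemma~\ref{lem:key} applies to both $W$ and $1-W$. Then $u_1\geq\rho-\eta$ and $u_2\geq1-\rho-\eta$, so we are done unless $|\rho-p|<2\eta$. In this last case, $\rho\in S(Z_1,Z_2)$. Choose $z\in Z_1$ and $z'\in Z_2$ with $z_\ell\rho^{1-\ell}=z'_\ell(1-\rho)^{1-\ell}$ for all $\ell\in\cL$. Replacing $W$ by $1-W$ changes the sign of $T_\ell$ for odd $\ell$. So \eqref{eq:key} gives
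\[\rho\log\frac{u_1}{\rho}+(1-\rho)\log\frac{u_2}{1-\rho}\geq\frac MN\sum_{\ell\in\cL}m^\ell T_\ell\left(z_\ell\rho^{1-\ell}-z'_\ell(1-\rho)^{1-\ell}\right)=0.\]
Since $\log u\leq u-1$, it follows that $u_1+u_2\geq1$. By Bernoulli's Inequality, the left side of \eqref{eq:goal} is at least $1+N(u_1+u_2-1)\geq1$.
\end{proof}

For part (b), we need perturbations for which \eqref{eq:key} is nearly tight. A kernel $U$ is \emph{$0$-regular} if $\int U(x,y)\,dy=0$ for all $x$.

\begin{lem}\label{lem:kernel}
For every non-zero $\tau\in\R^\cL$ and every $\varepsilon>0$, there are a $0$-regular kernel $U$ and a number $\gamma>0$ with the following property. For all $x$ and $y$, the vector $(U^\ell(x,y)/\gamma)_{\ell\in\cL}$ is within distance $\varepsilon$ of $\tau$ or of $0$, and the former holds if $x=y$.
\end{lem}

\begin{proof}
The matrix $(i^\ell)$, with $1\leq i\leq|\cL|$ and $\ell\in\cL$, is a rescaled Vandermonde matrix. So there are reals $\omega_i$ with $\tau_\ell=\sum_i\omega_ii^\ell$ for all $\ell\in\cL$. Let $\omega:=\sum_i|\omega_i|$, and let $Y$ be a random variable taking the value $\operatorname{sign}(\omega_i)\,i$ with probability $|\omega_i|/\omega$. Every $\ell\in\cL$ is odd, so $\mathbb{E}Y^\ell=\tau_\ell/\omega$.

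For a large integer $s$, take independent copies $Y_\xi$ of $Y$ indexed by the non-zero $\xi\in\mathbb{F}_2^s$. Identifying the elements of $\mathbb{F}_2^s$ with $2^s$ intervals of equal length, define
\[U(x,y):=\sum_{\xi\neq0}Y_\xi(-1)^{\xi\cdot(x+y)}.\]
By orthogonality of characters, $U$ is $0$-regular and $U^\ell(x,y)=\sum_{\xi\neq0}Y_\xi^\ell(-1)^{\xi\cdot(x+y)}$. The expectation of this sum is $(2^s-1)\tau_\ell/\omega$ if $x+y=0$, and $-\tau_\ell/\omega$ otherwise. By Hoeffding's Inequality and a union bound over $x+y$ and $\ell$, with positive probability all of these sums are within $O(\sqrt{s2^s})$ of their expectations. We can therefore take $\gamma:=2^s/\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transfer}(b)]
For $\tau\in\R^\cL$ and $q\in(0,1)$, let
\[a_1(q):=h_{Z_1}\left(\Delta_{1/q}\tau\right)\qquad\text{and}\qquad a_2(q):=h_{Z_2}\left(-\Delta_{1/(1-q)}\tau\right).\]
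If $q\in\cQ$, then the compact convex sets $\Delta_{1/q}Z_1$ and $\Delta_{1/(1-q)}Z_2$ are disjoint. Separating them by a hyperplane, we find $\tau$ with $a_1(q)+a_2(q)<-2$. This inequality persists on a neighbourhood of $q$. So, by compactness, a finite set of vectors $\tau$ suffices for all $q\in\cQ$.

Fix a sufficiently small $\varepsilon>0$, depending only on $k$, $Z_1$, $Z_2$ and $\eta$, and apply Lemma~\ref{lem:kernel} to each of these vectors. The resulting kernels do not depend on $m$ or $M$. Below, $o(1)$ denotes a quantity that tends to zero as $m\to\infty$, uniformly in $M$ and $q$.

Let $q\in\cQ$, let $\tau$, $U$ and $\gamma$ be the corresponding choices, and define
\[\rho:=q+\frac{M\gamma}{N}\cdot\frac{a_2(q)-a_1(q)}{2}\qquad\text{and}\qquad W:=\rho+\frac Um.\]
Since $M/N\leq m^{1-k}$, we have $\rho=q+o(1)$, and $W$ is a graphon when $m$ is large. We bound $t_x(G,W/\rho)$ from above for each piece $G$ of $H_1$, uniformly in $x$.

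Substitute $W/\rho=1+U/(m\rho)$ into $t_x(G,W/\rho)$ and expand. As $U$ is $0$-regular, a set of edges contributes zero if it has a vertex of degree one other than the root. Every non-empty forest has such a vertex. So $t_x(K_2,W/\rho)=1$, while $t_x(C_i,W/\rho)\leq1+C'm^{-i}$ for even $i\leq k$ and $t_x(R,W/\rho)\leq1+C'm^{-k}$, where $C'$ does not depend on $m$, $M$ or $q$. The pieces of types (iii), (iv) and (v) thus contribute at most $M\cdot o(1)$ to $\log t_x(H_1,W/\rho)$.

Similarly, $(W/\rho)^\ell(x,y)=1+U^\ell(x,y)/(m\rho)^\ell$. Let $\tau':=(\tau_\ell/\rho^\ell)_{\ell\in\cL}$. By the inequality $\log(1+u)\leq u$ and Lemma~\ref{lem:kernel}, the pieces of type (i) contribute at most $M\gamma(\langle b,\tau'\rangle+O(\varepsilon))$. Bounding the integral over the second end of $\Theta_j$ by a maximum, we see that $\Theta_j$ contributes at most $M\gamma(\langle g_j,\tau'\rangle_++O(\varepsilon))$. As $h_{Z_1}(\tau')=a_1(\rho)/\rho$, we conclude that
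\[\log t(H_1,W/\rho)\leq\frac{M\gamma}{q}\left(a_1(q)+O(\varepsilon)+o(1)\right).\]
Also, $N\log(\rho/q)\leq N(\rho-q)/q=M\gamma(a_2(q)-a_1(q))/(2q)$. Adding these two bounds gives
\[\log t(H_1,W/q)\leq\frac{M\gamma}{q}\left(\frac{a_1(q)+a_2(q)}{2}+O(\varepsilon)+o(1)\right)<0.\]
Now $1-W=(1-\rho)-U/m$, and $-U$ satisfies the conclusion of Lemma~\ref{lem:kernel} for $-\tau$. So the same argument, with the roles of $a_1$ and $a_2$ exchanged, gives
\[\log t\left(H_2,\frac{1-W}{1-q}\right)\leq\frac{M\gamma}{1-q}\left(\frac{a_1(q)+a_2(q)}{2}+O(\varepsilon)+o(1)\right)<0.\qedhere\]
\end{proof}

\section{Choosing the Zonotopes}
\label{sec:choose}

It remains to find zonotopes for which $S(Z_1,Z_2)$ has the required shape. Let $\Gamma(u):=(u^{\ell-1})_{\ell\in\cL}$, and note that $\Delta_r\Gamma(u)=\Gamma(ru)$. We will build zonotopes that contain prescribed arcs of the curve $\Gamma$. Call a non-empty set $F\subseteq[0,\infty)$ \emph{simple} if it is a finite union of compact intervals with rational endpoints, where single points are allowed.

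\begin{lem}\label{lem:zonotopes}
Let $F_1$ and $F_2$ be simple sets with $0\notin F_2$. Let $\cQ'\subseteq(0,\infty)$ be a compact set such that $F_1\cap rF_2=\emptyset$ for all $r\in\cQ'$. There are an even integer $k\geq6$ and positive zonotopes $Z_1,Z_2\subseteq\R^\cL$ such that $\Gamma(F_i)\subseteq Z_i$ for $i\in\{1,2\}$ and $Z_1\cap\Delta_rZ_2=\emptyset$ for all $r\in\cQ'$. The base point of $Z_i$ is $\Gamma(\min F_i)$, and $Z_1=Z_2$ if $F_1=F_2$.
\end{lem}

\begin{proof}
Let $\cM_i$ be the set of measurable functions $\mu:(0,\infty)\to[0,1]$, taken up to null sets, which equal $1$ below $\min F_i$, equal $0$ above $\max F_i$, and are constant on each component of $(0,\infty)\setminus F_i$. This set is weakly compact in $L^2$. For odd $\ell\geq5$, define
\[z_\ell(\mu):=\int_0^\infty(\ell-1)u^{\ell-2}\mu(u)\,du.\]

We claim that there are no $r\in\cQ'$, $\mu_1\in\cM_1$ and $\mu_2\in\cM_2$ such that
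\begin{equation}\label{eq:moments}
z_\ell(\mu_1)=r^{\ell-1}z_\ell(\mu_2)
\end{equation}
for all odd $\ell\geq5$. Suppose otherwise. Then the compactly supported function $u^3(\mu_1(u)-\mu_2(u/r))$ is orthogonal to every polynomial in $u^2$. By the Weierstrass Theorem, $\mu_1(u)=\mu_2(u/r)$ almost everywhere. The left side is locally constant outside $F_1$ and the right side is locally constant outside $rF_2$. These two closed sets are disjoint, so the function is locally constant, and hence constant, on $(0,\infty)$. But $\mu_2$ equals $1$ near zero and $0$ near infinity. This contradiction proves the claim.

For each $\ell$, equation \eqref{eq:moments} defines a closed subset of the compact space $\cQ'\times\cM_1\times\cM_2$. So we can choose $k$ for which the equations with $\ell\in\cL$ already have no common solution. Let $Y_i:=\{(z_\ell(\mu))_{\ell\in\cL}:\mu\in\cM_i\}$. These sets are compact and $Y_1\cap\Delta_rY_2=\emptyset$ for all $r\in\cQ'$. By compactness again, there is a rational $\varepsilon>0$ such that
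\[\left(Y_1+[0,\varepsilon]^\cL\right)\cap\Delta_r\left(Y_2+[0,\varepsilon]^\cL\right)=\emptyset\qquad\text{for all }r\in\cQ'.\]

Choose rational points $u_0<\dots<u_s$ in $F_i$ that include the endpoints of all of its intervals. We choose them densely enough that, for every $u\in F_i$, we have $\Gamma(u)\in\Gamma(u_j)+[0,\varepsilon]^\cL$ for some $j$. If $F_1=F_2$, we use the same points for both sets. Define
\[Z_i':=\Gamma(u_0)+\sum_{j=1}^s[0,1]\left(\Gamma(u_j)-\Gamma(u_{j-1})\right)\qquad\text{and}\qquad Z_i:=Z_i'+[0,\varepsilon]^\cL.\]
Then $Z_i$ is a positive zonotope with base point $\Gamma(u_0)$. Each $\Gamma(u_j)$ lies in $Z_i'$, so $\Gamma(F_i)\subseteq Z_i$. The points of $Z_i'$ arise from functions in $\cM_i$ that are constant on each interval $(u_{j-1},u_j)$, so $Z_i'\subseteq Y_i$. This gives the required disjointness.
\end{proof}

We can now prove our two main theorems. In both proofs, $\cP'$ and $\cQ'$ denote the images of $\cP$ and $\cQ$ under the homeomorphism $p\mapsto r=p/(1-p)$ from $(0,1)$ to $(0,\infty)$. For the zonotopes of Lemma~\ref{lem:zonotopes}, the set $S(Z_1,Z_2)$ avoids $\cQ$. It contains every $p$ for which $r=u/u'$ with $u\in F_1$ and $u'\in F_2$, since then $\Gamma(u)=\Delta_r\Gamma(u')$.

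\begin{repMain}
\textMain
\end{repMain}

\begin{proof}
Let $F_2:=\{1\}$. Let $F_1$ be a simple set that contains $0$, contains $\cP'$ in its interior and is disjoint from $\cQ'$. Lemma~\ref{lem:zonotopes} gives positive zonotopes $Z_1$ and $Z_2$ such that $S(Z_1,Z_2)$ contains $\cP$ in its interior and avoids $\cQ$. The base point of $Z_1$ is zero. The result follows from Theorem~\ref{th:transfer}.
\end{proof}

\begin{repDiag}
\textDiag
\end{repDiag}

\begin{proof}
The compact set $\cQ'$ is invariant under $r\mapsto1/r$, and it avoids $\cP'$, which contains $1$. So we can cover $\cP'$ by the interiors of finitely many compact intervals $I_1,\dots,I_s\subseteq(0,\infty)$, with rational endpoints, such that no ratio of two elements of $\{1\}\cup I_j$ lies in $\cQ'$. For a large integer $K$, let
\[F_1=F_2:=\bigcup_{j=1}^sK^j\left(\{1\}\cup I_j\right).\]
A ratio of elements from two different sets in this union is either too large or too small to lie in $\cQ'$. Thus Lemma~\ref{lem:zonotopes} applies and gives a single zonotope $Z=Z_1=Z_2$. Every element of each $I_j$ is a ratio of two elements of $F_1$. So $S(Z,Z)$ contains $\cP$ in its interior and avoids $\cQ$, and Theorem~\ref{th:transfer} completes the proof.
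\end{proof}

\section{Conclusion}
\label{sec:concl}

Theorem~\ref{th:main} gives no control over the points outside $\cP\cup\cQ$, so it does not say exactly which sets occur. One weak form of Conjecture~\ref{conj:interval} remains possible.

\begin{ques}
Is $\pi(H_1,H_2)$ always a finite union of intervals?
\end{ques}

The hypothesis $1/2\in\cP$ in Theorem~\ref{th:diag} comes from the method, since $S(Z,Z)$ always contains $1/2$. We do not know whether it is needed.

\begin{ques}
If $\pi(H,H)$ is non-empty, must $H$ be common?
\end{ques}

The colourings in Theorem~\ref{th:transfer}(b) make essential use of odd cycles, and we have not decided whether every bipartite graph is common, which is still open (see, e.g.,~\cite{Chen}). By Proposition~\ref{prop:end}, a bipartite graph $H$ that is not Sidorenko, such as the one announced in~\cite{OpenAI}, has $\pi(H,H)\neq(0,1)$. So the following question has content.

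\begin{ques}
Does Conjecture~\ref{conj:interval} hold when $H_1$ and $H_2$ are both bipartite?
\end{ques}

Finally, commonness was defined in~\cite{BMN} for any number of colours. Our argument relies on the fact that, with two colours, the two perturbations are negatives of each other.

\begin{prob}
For three or more colours, determine which closed subsets of the open simplex can be approximated, in the sense of Theorem~\ref{th:main}, by the set of biases at which a tuple of graphs is common.
\end{prob}

\end{document}
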